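\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\title[Preservation for Class Symmetric Systems]{A Short Proof of the Preservation Theorem for Class Symmetric Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sym}{sym}
\newcommand{\GB}{\mathrm{GB}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\SSS}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\MM}{\mathcal M}
\newcommand{\one}{\mathsf 1}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\val}[1]{[\![#1]\!]}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
Holy, Palmer and Schilhan proved in G\"odel-Bernays set theory without choice that a combinatorially pretame class symmetric system satisfies the forcing theorem and, if it is also stratified, preserves all axioms of this theory except possibly the powerset axiom. We give a shorter proof. The atomic forcing relation is read off from the union of all set-sized bisimulations, and one construction of a name yields both Separation and Collection. We also reprove their theorem on preserving the powerset axiom.
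\end{abstract}

\maketitle

\section{Introduction and Basic Definitions}

Some models of $\ZF$, such as Gitik's model without uncountable regular cardinals \cite{gitik}, are built from a proper class of forcing conditions and a group acting on them. Little is automatic at this size. Forcing relations may fail to exist \cite{hklns}, and Replacement may fail in the symmetric extension even if the underlying forcing is pretame \cite[Section~7]{matthews}. Holy, Palmer and Schilhan \cite{hps} isolated two conditions that exclude these failures. Their main result \cite[Theorems 10 and 32]{hps} is that \emph{a combinatorially pretame class symmetric system admits forcing relations and, if it is also stratified, preserves G\"odel-Bernays set theory without the axioms of choice and powerset}. We give a simpler proof, from the same hypotheses and in the same base theory (Theorems \ref{thm:atomic} and \ref{thm:main}). We also prove their truth lemma and their theorem on the powerset axiom (Theorems \ref{thm:truth} and \ref{thm:power}).

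The main difficulty is the atomic forcing relation. The proof in \cite{hps} adapts an argument of Stanley, found independently by Holy, Krapf and Schlicht \cite[Theorem~2.4]{hks}, in which instances of the relation are certified by set-sized witnesses. We keep that idea, but take the witnesses to be bisimulations. The verification then becomes the proof of the Knaster-Tarski fixed point theorem \cite{tarski} with one density argument inserted. The small lemma behind that density argument (Lemma \ref{lem:shrink}) also drives both preservation theorems. We use the definitions of \cite{hps}, but assume none of its results.

\bigskip

We work in $\GB$, two-sorted G\"odel-Bernays set theory without choice. For sets, it has Extensionality, Regularity, Pairing, Union, Infinity and Powerset. It further says that classes are extensional, that every set is coextensive with a class, that Separation and Collection hold with respect to all classes, and that every first-order formula defines a class. A first-order formula may have class parameters, but no class quantifiers. Omitting Powerset gives $\GB^-$. A sequence of classes $\tup{A_i\mid i\in I}$ always means the single class $\{\tup{i,a}\mid i\in I\land a\in A_i\}$.

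\begin{definition}
A \emph{class symmetric system} $\SSS=\tup{\PP,\G,\F}$ consists of
\begin{itemize}
\item a class preorder $\PP=\tup{P,\le,\one}$ with weakest element $\one$;
\item a group $\G$ of automorphisms of $\PP$, given as a sequence of classes;
\item a normal filter $\F$ of subgroups of $\G$, with a base given as a sequence of classes.\footnote{The index classes may be proper. Automorphisms and basic subgroups are referred to by their indices, so quantifying over them is first-order.}
\end{itemize}
\end{definition}

We fix such a system for the rest of the paper.

\begin{definition}
\begin{itemize}
\item A \emph{$\PP$-name} is a set or class of pairs $\tup{\dot z,r}$, where $\dot z$ is a set-sized $\PP$-name and $r\in P$. Ranks of names are the usual name ranks. For a class $I$ of names, $I^\bullet=I\times\{\one\}$.
\item $\G$ acts on names by $\pi(\dot x)=\{\tup{\pi(\dot z),\pi(r)}\mid\tup{\dot z,r}\in\dot x\}$. If $A$ is a name or a subclass of $P$, it is \emph{symmetric} when its stabilizer $\sym(A)$ belongs to $\F$.
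\item An \emph{$\SSS$-name} is, recursively, a symmetric name whose domain consists of $\SSS$-names. The set-sized ones form the class $\HS$, which is invariant under $\G$ by the normality of $\F$.
\end{itemize}
\end{definition}

For $A\subseteq P$, write $s\parallel A$ if $s$ is compatible with some member of $A$, and let $A^\perp$ be the class of all other conditions. We call $A$ \emph{predense below $p$} if $s\parallel A$ for all $s\le p$, and \emph{open} if it is closed under strengthening. For open $A$, we have $s\parallel A$ just if $s$ has an extension in $A$. In this case $A\cup A^\perp$ is dense, and $A$ is dense below $p$ if and only if it is predense below $p$, if and only if $p\in A^{\perp\perp}$.

\section{Atomic Forcing Relations}\label{sec:atomic}

After recalling the two notions involved (Definitions \ref{def:atomic} and \ref{def:cp}), we put combinatorial pretameness into a convenient form (Lemma \ref{lem:shrink}) and construct the atomic forcing relation (Theorem \ref{thm:atomic}).

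\begin{definition}\label{def:atomic}
An \emph{atomic forcing relation} for $\SSS$ is a class $\Vdash_0$ such that, for all $p\in P$ and $\dot x,\dot y\in\HS$:
\begin{enumerate}
\item[(A1)] $p\Vdash_0\dot x\in\dot y$ if and only if $\{q\mid(\exists\tup{\dot z,r}\in\dot y)(q\le r\land q\Vdash_0\dot x=\dot z)\}$ is dense below $p$;
\item[(A2)] $p\Vdash_0\dot x\subseteq\dot y$ if and only if, for all $\tup{\dot z,r}\in\dot x$ and $s\le p,r$, there is $q\le s$ with $q\Vdash_0\dot z\in\dot y$;
\item[(A3)] $p\Vdash_0\dot x=\dot y$ if and only if both $p\Vdash_0\dot x\subseteq\dot y$ and $p\Vdash_0\dot y\subseteq\dot x$.
\end{enumerate}
\end{definition}

This recursion assigns a class of conditions to each pair of names, so the recursion theorem of $\GB$ does not apply to it.

\begin{definition}\label{def:cp}
Consider sequences $\tup{D_i\mid i\in I}$ of subclasses of $P$, with $I$ a set.
\begin{itemize}
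\item Such a sequence is \emph{symmetric} if $I^\bullet\in\HS$ and, for some $H\in\F$, we have $\pi[D_i]=D_{\pi(i)}$ for all $\pi\in H$ and $i\in I$.
\item $\PP$ is \emph{pretame} if, whenever all $D_i$ are dense, there are densely many $q$ for which some set $\tup{d_i\mid i\in I}$ has each $d_i\subseteq D_i$ predense below $q$.
\item $\SSS$ is \emph{combinatorially pretame} if this holds for all symmetric sequences.
\end{itemize}
\end{definition}

The following is our only use of this hypothesis; compare \cite[Remark~2.2]{hks}.

\begin{lemma}\label{lem:shrink}
Let $\SSS$ be combinatorially pretame, let $\tup{A_i\mid i\in I}$ be a symmetric sequence of open classes, and let $p\in P$. There are $q\le p$ and a set $b\subseteq P$ such that, for all $i\in I$ and $s\le q$,
\[
s\parallel A_i\quad\Longrightarrow\quad s\parallel (A_i\cap b).
\]
\end{lemma}

\begin{proof}
The dense classes $A_i\cup A_i^\perp$ form a symmetric sequence. Take $q\le p$ and $\tup{d_i\mid i\in I}$ for it, and let $b=\bigcup_{i\in I}d_i$. If $s\le q$ has an extension $s'\in A_i$, then $s'$ is compatible with some $t\in d_i$. This $t$ is not in $A_i^\perp$, so it is in $A_i\cap b$.
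\end{proof}

The conclusion survives strengthening $q$ and enlarging $b$, so one pair $q,b$ can be found for two given sequences.

Taking the union of all sets that are contained in their image under a monotone operator is a familiar way to obtain class-sized fixed points; see Aczel \cite{aczel}, where bisimulations are also treated. For their connection with names in forcing, see \cite{johnson}. In our situation, the union is a fixed point up to density.

\begin{theorem}\label{thm:atomic}
Every combinatorially pretame class symmetric system has an atomic forcing relation.
\end{theorem}

\begin{proof}
Think of a class $X\subseteq P\times\HS\times\HS$ as a guess at the forced equalities. Let
\[
X(\dot x,\dot y)=\{q\mid(\exists\tup{\dot z,r}\in\dot y)(q\le r\land\tup{q,\dot x,\dot z}\in X)\},
\]
and define, without recursion,
\begin{align*}
p\Vdash_X\dot x\in\dot y&\iff(\forall s\le p)\ s\parallel X(\dot x,\dot y),\\
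p\Vdash_X\dot x\subseteq\dot y&\iff(\forall\tup{\dot z,r}\in\dot x)(\forall s\le p,r)\ s\parallel X(\dot z,\dot y),\\
p\Vdash_X\dot x=\dot y&\iff p\Vdash_X\dot x\subseteq\dot y\ \text{ and }\ p\Vdash_X\dot y\subseteq\dot x.
\end{align*}
These statements remain true if we strengthen $p$, if we enlarge $X$, or if we apply some $\pi\in\G$ to all of $p,X,\dot x,\dot y$. For every $X$, the relation $\Vdash_X$ satisfies (A3). It also satisfies (A2): if $p\Vdash_X\dot x\subseteq\dot y$ we may take $q=s$ there, and conversely $s\parallel X(\dot z,\dot y)$ as soon as some $q\le s$ has $q\Vdash_X\dot z\in\dot y$. It remains to choose $X$ so that (A1) holds.

Call a \emph{set} $f\subseteq P\times\HS\times\HS$ a \emph{bisimulation} if $p\Vdash_f\dot x=\dot y$ for all $\tup{p,\dot x,\dot y}\in f$. This is a first-order property, so the union $E$ of all bisimulations is a class. By monotonicity, the union of a set of bisimulations is a bisimulation. Hence, by Collection, every subset of $E$ is contained in a bisimulation. Also by monotonicity, if $f$ is a bisimulation and $p\Vdash_f\dot x=\dot y$, then $f\cup\{\tup{p,\dot x,\dot y}\}$ is a bisimulation. Therefore
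\begin{equation}\label{eq:E}\tag{$*$}
\tup{p,\dot x,\dot y}\in E\iff p\Vdash_f\dot x=\dot y\text{ for some bisimulation }f.
\end{equation}
In particular, each $E(\dot x,\dot y)$ is open. Every $\pi\in\G$ permutes the bisimulations, so $\pi[E(\dot x,\dot y)]=E(\pi(\dot x),\pi(\dot y))$.

Let $F=\{\tup{p,\dot x,\dot y}\mid p\Vdash_E\dot x=\dot y\}$. By \eqref{eq:E}, $E\subseteq F$. Conversely, given $\tup{p,\dot x,\dot y}\in F$, we find $q\le p$ with $\tup{q,\dot x,\dot y}\in E$. The sequences
\[
\tup{E(\dot z,\dot y)\mid\dot z\in\dom\dot x}\quad\text{and}\quad\tup{E(\dot z,\dot x)\mid\dot z\in\dom\dot y}
\]
are symmetric, as witnessed by $\sym(\dot x)\cap\sym(\dot y)$. Take $q\le p$ and $b$ for both from Lemma \ref{lem:shrink}, and consider the set
\[
e=E\cap(b\times T\times T),\qquad\text{where }T=\dom\dot x\cup\dom\dot y.
\]
Replacing $E$ by $e$ intersects each term of the two sequences with $b$. Since $q\Vdash_E\dot x=\dot y$, the choice of $q$ and $b$ gives $q\Vdash_e\dot x=\dot y$. As $e$ is contained in a bisimulation, \eqref{eq:E} yields $\tup{q,\dot x,\dot y}\in E$.

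It follows that, for all $\dot x,\dot y\in\HS$, we have $E(\dot x,\dot y)\subseteq F(\dot x,\dot y)$, and every member of $F(\dot x,\dot y)$ has an extension in $E(\dot x,\dot y)$. So $F(\dot x,\dot y)$ is dense below $p$ if and only if the open class $E(\dot x,\dot y)$ is, that is, if and only if $p\Vdash_E\dot x\in\dot y$. This is (A1) for $\Vdash_E$.
\end{proof}

\section{Forcing Relations}\label{sec:fr}

We now pass to first-order formulas (Definition \ref{def:fr}) and collect the usual rules for forcing (Lemma \ref{lem:rules}). The arguments in this section and the next are the standard ones from set forcing, included to keep the paper self-contained.

Suppose that $\SSS$ has an atomic forcing relation $\Vdash_0$. Once equality is expanded by (A3), the right-hand sides of (A1) and (A2) only involve pairs of names whose ranks have a smaller natural sum. By induction on this sum, $\Vdash_0$ is unique. Each $\pi\in\G$ carries $\Vdash_0$ to an atomic forcing relation, and hence preserves it.

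\begin{definition}\label{def:fr}
For $\dot x\in\dot y$ and $\dot x=\dot y$ with $\dot x,\dot y\in\HS$, let $\Vdash$ be $\Vdash_0$. For a class $\SSS$-name $\dot\Gamma$, define $p\Vdash\dot x\in\dot\Gamma$ by (A1) with $\dot\Gamma$ in place of $\dot y$. Equality of classes abbreviates having the same elements. Further,
\begin{itemize}
\item $p\Vdash\varphi\land\psi$ if $p\Vdash\varphi$ and $p\Vdash\psi$;
\item $p\Vdash\neg\varphi$ if no $q\le p$ forces $\varphi$;
\item $p\Vdash\exists x\,\varphi(x)$ if $\{q\mid(\exists\dot x\in\HS)\ q\Vdash\varphi(\dot x)\}$ is dense below $p$.
\end{itemize}
\end{definition}

For each first-order formula with fixed class $\SSS$-name parameters, this is a first-order condition on $p$ and the set parameters, and so defines a class. Accordingly, a system with an atomic forcing relation is said to \emph{admit forcing relations}. We write $\val\varphi=\{p\mid p\Vdash\varphi\}$.

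\begin{lemma}\label{lem:rules}
For first-order formulas with $\SSS$-name parameters:
\begin{enumerate}
\item $\val\varphi$ is open and contains every condition below which it is dense.
\item For $\pi\in\G$, $\pi[\val\varphi]=\val{\pi\varphi}$, where $\pi\varphi$ results from applying $\pi$ to the parameters.
\item The statements forced by a condition are closed under deduction in first-order logic with equality.
\item Let $\dot a$ be a set or class $\SSS$-name. If $\tup{\dot z,r}\in\dot a$, then $r\Vdash\dot z\in\dot a$. Moreover, $p\Vdash(\forall x\in\dot a)\varphi(x)$ if and only if $s\Vdash\varphi(\dot z)$ for all $\tup{\dot z,r}\in\dot a$ and $s\le p,r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Vdash_0$, (1) is immediate from (A1)--(A3), and (2) was noted above. Both are passed on by each clause of Definition \ref{def:fr}.

(3) By (1), each $\val\varphi$ is a regular open class. Such classes obey the laws of Boolean algebra, with meet $\cap$ and complement $\perp$, and $\val{\exists x\,\varphi(x)}$ is the least one containing every $\val{\varphi(\dot x)}$. Thus $\val\cdot$ is a Boolean-valued interpretation, and so validates the propositional and quantifier axioms and rules (see \cite[Chapter~14]{jech}).\footnote{A deduction involves finitely many formulas, so it does not matter that the values are classes.}

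We check the equality axioms. Symmetry is built into (A3). Reflexivity follows by induction: if $\one\Vdash\dot z=\dot z$ for all $\dot z\in\dom\dot x$, then $r\Vdash\dot z\in\dot x$ for all $\tup{\dot z,r}\in\dot x$, so $\one\Vdash\dot x=\dot x$.

For transitivity, use induction on the largest rank. Let $p$ force $\dot x=\dot y$ and $\dot y=\dot z$, let $\tup{\dot u,r}\in\dot x$, and let $s\le p,r$. By (A2) and (A1), we can strengthen $s$ so that $s\le r'$ and $s\Vdash\dot u=\dot v$ for some $\tup{\dot v,r'}\in\dot y$, and again so that $s\le r''$ and $s\Vdash\dot v=\dot w$ for some $\tup{\dot w,r''}\in\dot z$. Inductively $s\Vdash\dot u=\dot w$, so $s\Vdash\dot u\in\dot z$. Thus $p\Vdash_0\dot x\subseteq\dot z$, and the other inclusion is proved in the same way.

Transitivity and (A1) allow the substitution of equals to the left of $\in$. For the right, let $p$ force $\dot x\in\dot y$ and $\dot y=\dot y'$. Densely many $s\le p$ satisfy $s\le r$ and $s\Vdash\dot x=\dot z$ for some $\tup{\dot z,r}\in\dot y$. Such $s$ force $\dot z\in\dot y'$ by (A2) and (1), and hence force $\dot x\in\dot y'$.

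(4) Reflexivity gives the first assertion, and with it the forward direction of the second. If $p$ does not force $(\forall x\in\dot a)\varphi(x)$, then some $q\le p$ forces $\dot x\in\dot a\land\neg\varphi(\dot x)$ for some $\dot x\in\HS$. There are then $\tup{\dot z,r}\in\dot a$ and $s\le q,r$ with $s\Vdash\dot x=\dot z$, so that $s\Vdash\neg\varphi(\dot z)$.
\end{proof}

By (1) and (4), $p\Vdash_0\dot x\subseteq\dot y$ is equivalent to $p\Vdash(\forall z\in\dot x)(z\in\dot y)$, so the two readings of $\subseteq$ agree. We use (1)--(3) without mention from now on.

\section{The truth lemma}

For this section only, let $\SSS$ be a system in a transitive model $\MM$ of $\GB$. A filter $G\subseteq P$ is \emph{$\SSS$-generic} if it meets all symmetric dense classes of $\MM$. As usual, $\dot x^G=\{\dot z^G\mid(\exists r\in G)\tup{\dot z,r}\in\dot x\}$. The sets and classes of $\MM[G]_\SSS$ are the values of the set and class $\SSS$-names of $\MM$. Write $G\Vdash\varphi$ if $G$ meets $\val\varphi$.

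\begin{theorem}\label{thm:truth}
Suppose that $\SSS$ admits forcing relations and $G$ is $\SSS$-generic. For first-order $\varphi$ and set or class $\SSS$-names $\dot a_1,\dots,\dot a_n$,
\[
\MM[G]_\SSS\models\varphi(\dot a_1^G,\dots,\dot a_n^G)\iff G\Vdash\varphi(\dot a_1,\dots,\dot a_n).
\]
\end{theorem}

\begin{proof}
If $A$ is symmetric and open, then $G$ meets exactly one of $A$ and $A^\perp$. Consequently, it meets $A^{\perp\perp}$ just if it meets $A$. Also, $G$ meets the intersection of two open classes just if it meets both. These facts give the inductive steps for $\neg$, $\exists$ and $\land$.

For atomic formulas, $\val{\dot x\in\dot y}=A^{\perp\perp}$ and $\val{\dot x\subseteq\dot y}=B^\perp$ for the symmetric open classes
\begin{align*}
A&=\{q\mid(\exists\tup{\dot z,r}\in\dot y)(q\le r\land q\Vdash\dot x=\dot z)\},\\
B&=\{q\mid(\exists\tup{\dot z,r}\in\dot x)(q\le r\land q\Vdash\dot z\notin\dot y)\}.
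\end{align*}
The same facts therefore give
\begin{align*}
G\Vdash\dot x\in\dot y&\iff G\Vdash\dot x=\dot z\text{ for some }\tup{\dot z,r}\in\dot y\text{ with }r\in G,\\
G\Vdash\dot x\subseteq\dot y&\iff G\Vdash\dot z\in\dot y\text{ for all }\tup{\dot z,r}\in\dot x\text{ with }r\in G,
\end{align*}
and $G\Vdash\dot x=\dot y$ just if both inclusions are forced by $G$. Membership, inclusion and equality of the values satisfy the same recursion, so induction on the natural sum of ranks proves the theorem for these formulas. The first equivalence also holds when $\dot y$ is a class name, which covers the remaining case.
\end{proof}

\section{Preserving \texorpdfstring{$\GB^-$}{GB-}}

We first deal with the axioms that need only forcing relations (Lemma \ref{lem:easy}). We then recall stratification (Definition \ref{def:strat}) and obtain Separation and Collection together (Theorem \ref{thm:main}). An axiom is \emph{preserved} if $\one$ forces it, where the initial quantifiers of an axiom about classes range over $\SSS$-names. We take Union in the weak form that asks for a superset of the union, which suffices given Separation.

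\begin{lemma}\label{lem:easy}
A system that admits forcing relations preserves every axiom of $\GB^-$, except possibly Separation and Collection.
\end{lemma}

\begin{proof}
Extensionality for sets is (A3), and for classes it holds by definition. Every set name is also a class name. By Lemma \ref{lem:rules}(4), the $\SSS$-names
\[
\{\dot x,\dot y\}^\bullet,\qquad\textstyle\bigcup\dom\dot x,\qquad\check\omega,\qquad\{\tup{\dot x,p}\in\HS\times P\mid p\Vdash\varphi(\dot x)\}
\]
witness Pairing, Union, Infinity and comprehension for $\varphi$, where $\check a=\{\check c\mid c\in a\}^\bullet$. For Regularity, suppose $p\Vdash\dot a\ne\emptyset$, and take $\dot y\in\HS$ of least rank such that some $q\le p$ forces $\dot y\in\dot a$. This $q$ forces $\dot z\notin\dot a$ for each $\dot z\in\dom\dot y$, and so forces $\dot y\cap\dot a=\emptyset$.
\end{proof}

\begin{definition}\label{def:strat}
\begin{itemize}
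\item $\SSS$ is \emph{pretame} if it admits forcing relations and both Separation and Collection are preserved, so that all of $\GB^-$ is.
\item $\SSS$ is \emph{stratified} if each subset of $P$ is contained in a symmetric subset of $P$.
\end{itemize}
\end{definition}

Stratification enters only through the next lemma. Its proof uses the sets called $\HS_\alpha^b$ in \cite[Section~5]{hps}.

\begin{lemma}\label{lem:cover}
If $\SSS$ is stratified, every set $c\subseteq\HS\times P$ is contained in some $\dot w\in\HS$.
\end{lemma}

\begin{proof}
Take a symmetric set $b\subseteq P$ containing all conditions in the transitive closure of $c$, and an ordinal $\alpha$ above the ranks of the names in $\dom c$. By Powerset, the $\SSS$-names of rank less than $\alpha$ that hereditarily use only conditions from $b$ form a set $N$. The name $\dot w=N\times b$ contains $c$ and is fixed by $\sym(b)$.
\end{proof}

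In \cite[Theorem 32]{hps}, Separation and Collection have separate proofs. We derive both from one statement, a form of the strong collection scheme familiar from constructive set theory.

\begin{theorem}\label{thm:main}
Every stratified, combinatorially pretame class symmetric system is pretame.
\end{theorem}

\begin{proof}
Forcing relations exist by Theorem \ref{thm:atomic}. Fix $p\in P$, $\dot a\in\HS$ and a first-order formula $\psi(x,y)$ with $\SSS$-name parameters. We find $q\le p$ and $\dot c\in\HS$ such that $q$ forces
\begin{enumerate}
\item[(i)] $(\forall y\in\dot c)(\exists x)\,\psi(x,y)$, and
\item[(ii)] $(\forall x\in\dot a)\bigl((\exists y)\,\psi(x,y)\to(\exists y\in\dot c)\,\psi(x,y)\bigr)$.
\end{enumerate}
This suffices, as $p$ is arbitrary. Indeed, let $\dot\Gamma$ be a class $\SSS$-name. If $\psi$ is $\tup{x,y}\in\dot\Gamma$, then (ii) gives Collection. If $\psi$ is $x=y\land x\in\dot a\land x\in\dot\Gamma$, then (i) and (ii) say that $\dot c=\dot a\cap\dot\Gamma$, which gives Separation.

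The open classes
\[
A_{\dot z}=\{t\mid(\exists\dot y\in\HS)\ t\Vdash\psi(\dot z,\dot y)\},\qquad\dot z\in\dom\dot a,
\]
form a symmetric sequence, as witnessed by the intersection of the stabilizers of $\dot a$ and of the parameters of $\psi$. Take $q\le p$ and $b$ from Lemma \ref{lem:shrink}. By Collection and Lemma \ref{lem:cover}, there is $\dot w\in\HS$ such that, whenever $\dot z\in\dom\dot a$ and $t\in A_{\dot z}\cap b$, some $\dot y$ satisfies $\tup{\dot y,t}\in\dot w$ and $t\Vdash\psi(\dot z,\dot y)$. Let
\[
\dot c=\{\tup{\dot y,t}\in\dot w\mid t\Vdash(\exists x)\,\psi(x,\dot y)\}.
\]
Any automorphism in $\G$ fixing $\dot w$ and the parameters of $\psi$ fixes $\dot c$, so $\dot c\in\HS$.

By Lemma \ref{lem:rules}(4), $q$ forces (i). If it does not force (ii), the same lemma provides $\dot z\in\dom\dot a$ and $s\le q$ forcing both $(\exists y)\,\psi(\dot z,y)$ and $\neg(\exists y\in\dot c)\,\psi(\dot z,y)$. Then $s\parallel A_{\dot z}$, so $s$ is compatible with some $t\in A_{\dot z}\cap b$. But by the choice of $\dot w$, there is $\dot y$ with $t\Vdash\dot y\in\dot c\land\psi(\dot z,\dot y)$, a contradiction.
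\end{proof}

\section{Preserving the powerset axiom}

Let $\TT$ be the system on $\PP$ with the trivial group, so that every $\PP$-name is a $\TT$-name. If $\PP$ is pretame, Theorem \ref{thm:atomic} applies to $\TT$ and gives the ordinary forcing relations $\Vdash_\PP$. We call $\PP$, or $\SSS$, \emph{tame} if it is pretame and preserves Powerset. Lemmas \ref{lem:shrink} and \ref{lem:cover} also yield \cite[Theorem 36]{hps}.

\begin{theorem}\label{thm:power}
Every stratified class symmetric system on a tame forcing $\PP$ is tame.
\end{theorem}

\begin{proof}
Both $\SSS$ and $\TT$ are combinatorially pretame, and $\SSS$ is pretame by Theorem \ref{thm:main}. The atomic forcing relation of $\TT$, restricted to $\HS$, satisfies (A1)--(A3). By uniqueness, $\Vdash$ and $\Vdash_\PP$ agree on Boolean combinations of memberships, inclusions and equalities between names in $\HS$.

Let $\dot a\in\HS$ and $p\in P$. After strengthening $p$, there is a set-sized $\PP$-name $\dot u$ with $p\Vdash_\PP\mathcal P(\dot a)\subseteq\dot u$. Apply Lemma \ref{lem:shrink} in $\TT$ to
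\[
A_{\dot z}=\{t\mid(\exists\dot y\in\HS)\ t\Vdash_\PP\dot z=\dot y\},\qquad\dot z\in\dom\dot u,
\]
obtaining $q\le p$ and $b$. By Collection and Lemma \ref{lem:cover}, there is $\dot w\in\HS$ such that, whenever $\dot z\in\dom\dot u$ and $t\in A_{\dot z}\cap b$, some $\dot y$ satisfies $\tup{\dot y,t}\in\dot w$ and $t\Vdash_\PP\dot z=\dot y$. In particular, $t\Vdash_\PP\dot z\in\dot w$ for all such $\dot z$ and $t$.

We claim that $q\Vdash\mathcal P(\dot a)\subseteq\dot w$, which suffices by Separation. Otherwise, there are $s\le q$ and $\dot x\in\HS$ with $s\Vdash\dot x\subseteq\dot a\land\dot x\notin\dot w$. The same then holds for $\Vdash_\PP$, so $s\Vdash_\PP\dot x\in\dot u$. Strengthen $s$ so that $s\Vdash_\PP\dot x=\dot z$ for some $\dot z\in\dom\dot u$. Now $s\in A_{\dot z}$, so $s$ is compatible with some $t\in A_{\dot z}\cap b$. This is impossible, since $s\Vdash_\PP\dot z\notin\dot w$ and $t\Vdash_\PP\dot z\in\dot w$.
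\end{proof}

\section{Final remarks}

We close by recording which parts of the earlier proofs have become unnecessary. In \cite{hks} and \cite{hps}, a witness is a set of statements about $\in$ and $\subseteq$, together with predense sets or sequences of predense sets attached to these statements. One builds initial witnesses from transitive closures, shows how to extend and merge the attached families, and verifies each direction of (A1) and (A2). A bisimulation records only equalities, and determines the predense sets itself. Merging is therefore a union, and no initial witnesses are needed. Since every $\Vdash_X$ satisfies (A2) and (A3), the four verifications reduce to the fact that $E$ is dense in $F$.

For the axioms, one name replaces the separate constructions for Separation and Collection. The powerset argument needs neither the comparison of $\Vdash$ with $\Vdash_\PP$ on relativized formulas \cite[Lemma 21]{hps} nor Collection in the extension by $\PP$.

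Finally, the powerset axiom of the ground model was used only in Lemma \ref{lem:cover}. So Theorem \ref{thm:atomic} holds in $\GB^-$, and so does Theorem \ref{thm:main} if stratification is replaced by the conclusion of that lemma. For the trivial group, that conclusion holds with $\dot w=c$. We thus also recover Stanley's theorems, in the form given in \cite{hks}, that pretame class forcing over $\GB^-$ satisfies the forcing theorem and preserves $\GB^-$.

\end{document}
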